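\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,geometry,enumerate,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Extensions and Switchings of Algebraic Quadratic APN Functions Have Linearity $o(2^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beierle and Carlet showed that Gold functions and switched cube functions in dimension $n>5$ cannot be extended to quadratic APN functions of maximum linearity. We show that, in large dimension, the same holds for every algebraic family of quadratic APN functions, known or not. Let $F$ be a quadratic APN function on $\F_{2^m}^k$ given by polynomials of bounded degree, with $k$ bounded and $n=km$. Add or delete boundedly many input and output bits, add an arbitrary affine map on each coset of a subspace of bounded codimension, and replace boundedly many coordinates by arbitrary Boolean functions. We prove that if the result is APN, then its linearity is $o(2^n)$, whatever its algebraic degree. The main tool is a theorem on the common zeros of arbitrary $\F_2$-quadratic functions on the rational points of a variety.
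\end{abstract}

\section{Introduction and Preliminaries}
We write $q=2^m$, we denote by $tr$ the absolute trace of $\F_q$, and we put $\langle x,y\rangle=tr(\sum_i x_iy_i)$ for $x,y\in\F_q^s$. Unless another field is named, the words \emph{subspace}, \emph{linear form}, \emph{bilinear}, \emph{affine} and \emph{quadratic} refer to $\F_2$. A function $T\colon\F_2^N\to\F_2^N$ is \emph{almost perfect nonlinear (APN)} if each derivative $D_aT(x)=T(x)+T(x+a)$ with $a\neq0$ is 2-to-1. Its \emph{linearity} is
\[\mathcal{L}(T)=\max_{u,\ c\neq0}\Big|\sum_x(-1)^{c\cdot T(x)+u\cdot x}\Big|,\]
and its \emph{nonlinearity} is $2^{N-1}-\mathcal{L}(T)/2$.

It is a central open problem whether APN functions in large dimension can have linearity comparable to $2^N$, see~\cite{carlet,BC}. The best general bounds, due to Beierle and K\"olsch~\cite{BK}, are $2^N-6$ for $N\geq5$ and $2^N-2^{N/2-2}-2$ for even $N\geq 6$. For quadratic APN functions the bound is $2^{N-1}$, and it is attained for $N=6$ and $N=8$, see~\cite{EP,BL}. Further restrictions on their Walsh spectra are given in~\cite{BGKV}. Beierle, Leander and Perrin~\cite{BLP} showed that, up to EA-equivalence, all quadratic APN functions attaining this bound arise as follows.

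\begin{definition}[\cite{BLP}]
A quadratic APN function $F\colon\F_2^n\to\F_2^n$, $n\ge 3$, is \emph{0-extendable} if $T(x,y)=(F(x)+yL(x),\,y\ell(x))$ is APN on $\F_2^n\times\F_2$ for some linear map $L$ and some non-zero linear form $\ell$. Such a function $T$ has linearity $2^n$.
\end{definition}

The closest earlier work is that of Beierle and Carlet~\cite{BC}. They proved that for $n>5$ neither the Gold functions $x^{2^t+1}$ nor the APN functions $x^3+\mu(x)$, with $\mu$ a quadratic Boolean function, are 0-extendable. They asked about other quadratic APN functions, and about significant bounds for large classes of APN functions. Their proof compares coefficients in an identity built from an explicit formula for the ortho-derivative. We give an argument which needs no such formula, and which applies to the following functions.

\begin{definition}
Let $V=\F_q^k$ and $n=km$. A function $F\colon V\to V$ is \emph{of type $(k,d)$} if each of its $k$ coordinates is an $\F_q$-linear combination of monomials $x_\alpha^{2^i}x_\beta^{2^j}$ with $0\le i,j\le d$.
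\end{definition}

When their Frobenius exponents are fixed, the Gold functions, the bivariate functions of~\cite{carlet11,ZP,taniguchi} and the trivariate functions of~\cite{GK} are all of a fixed type. We also allow much more than 0-extensions.

\begin{definition}\label{def:mod}
A function $T\colon\F_2^N\to\F_2^N$ with $N\le n+r$ is an \emph{$r$-modification} of $F\colon V\to V$ if there are subspaces $H,U\subseteq V$ of codimension at most $r$ and injective linear maps $\iota\colon H\to\F_2^N$ and $\jmath\colon U\to\F_2^N$ such that, for all $v\in\F_2^N$ and $b\in U$, the function
\begin{equation}\label{eq:mod}
x\mapsto\jmath(b)\cdot T(v+\iota(x))+\langle b,F(x)\rangle
\end{equation}
is affine on $H$.
\end{definition}

No condition is put on the components of $T$ outside $\jmath(U)$, so $T$ can have any algebraic degree. The definition covers the switchings of~\cite{BCL,EP}, the trims and quadratic extensions of~\cite{BLP}, and any bounded number of these operations. Our main results are the following.

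\begin{theorem}\label{thm:main}
For all positive integers $k,d,r$ and all $\varepsilon>0$ there is an $m_0$ with the following property. If $m\ge m_0$, if $F\colon\F_{2^m}^k\to\F_{2^m}^k$ is APN of type $(k,d)$, and if $T\colon\F_2^N\to\F_2^N$ is an APN $r$-modification of $F$, then $\mathcal{L}(T)\le\varepsilon2^N$.
\end{theorem}

\begin{theorem}\label{thm:ext}
Let $m$ be large in terms of $k,d,r$, and let $F$ be APN of type $(k,d)$ on $V=\F_{2^m}^k$. Then no quadratic APN function $F+\sum_{j=1}^r\mu_jc_j$, with $c_j\in V$ and $\mu_j\colon V\to\F_2$, is 0-extendable. In particular, $F$ is not 0-extendable.
\end{theorem}

\begin{remark}
The theorems are uniform in the coefficients of $F$ and in all data of the modification. They do not settle the linearity problem for arbitrary APN functions, or for arbitrary quadratic ones. Also, $d$ is fixed and $m_0$ is not explicit, whereas~\cite{BC} treats its two families for all $n>5$ and all Gold exponents.
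\end{remark}

Let $F$ be quadratic APN with $F(0)=0$, and let $B(a,x)=F(a+x)+F(a)+F(x)$. The \emph{ortho-derivative}~\cite{CCP} is the map $\pi\colon V\to V$ with $\pi(0)=0$ which sends $a\ne0$ to the unique $b\neq0$ such that $\langle b,B(a,x)\rangle=0$ for all $x$. Both theorems follow from a statement about $\pi$.

\begin{theorem}\label{thm:clique}
Let $m$ be large in terms of $k,d,r,h$, and let $F$ be APN of type $(k,d)$ on $V=\F_{2^m}^k$. Let each of $f_1,\dots,f_r\colon V\times V\to\F_2$ be linear or bilinear. Then there are distinct $a_1,\dots,a_h\in V$ such that $f_j(a_i+a_{i'},\pi(a_i+a_{i'}))=0$ for all $j$ and all $i\neq i'$.
\end{theorem}

A bilinear form can have degree about $q$ as a polynomial over $\F_q$, so Weil's bound does not apply to the $f_j$. We split the forms into \emph{tame} and \emph{wild} ones. Section~\ref{sec:wild} shows that wild forms take all values on any variety. Section~\ref{sec:tame} shows that tame forms give no obstruction on the graph of $\pi$.

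We need some elementary facts, for which we claim no novelty (compare~\cite{gorodilova,MT,BGKV}). For $b\ne0$, the radical of the alternating form $\langle b,B(\cdot,\cdot)\rangle$ is $V_b=\pi^{-1}(b)\cup\{0\}$, and $\dim V_b\equiv n\pmod 2$.

\begin{lemma}\label{lem:ortho}
Let $n\ge5$.
\begin{enumerate}[(i)]
\item If $n$ is odd, then $\pi$ is a permutation and $\pi^{-1}$ has algebraic degree at most $(n-1)/2$.
\item We have $\sum_a\pi(a)=0$.
\item If $c\neq0$, then $\langle c,\pi(\cdot)\rangle$ is not affine, and $\langle c,b\rangle=1$ for some $b$ with $\dim V_b\in\{1,2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Every $V_b$ is non-zero, so $\pi$ is onto and $\dim V_b=1$. The radical of an alternating matrix of corank one is spanned by its vector of principal Pfaffians of order $n-1$.

(ii) For odd $n$, use (i). For even $n$, the non-empty fibres of $\pi$ have odd size. So the sum is $\sum_b(1+\mathrm{Pf}(b))\,b$, where $\mathrm{Pf}(b)$ is the Pfaffian of $\langle b,B\rangle$. It vanishes because $n/2+1<n$.

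(iii) By (ii), the set $Z=\{a:\langle c,\pi(a)\rangle=0\}$ has even size. A non-zero $a$ lies in $Z$ if and only if it lies in a plane $\{0,a,x,a+x\}$ with $B(a,x)=c$, and this plane is unique. Hence there is an odd number of such planes, and $F$ sums to $c$ on each. As $\sum_aF(a)=0$, we get $\sum_a\langle c,\pi(a)\rangle F(a)=c$. This sum would vanish if $\langle c,\pi(\cdot)\rangle$ were affine. Moreover, the $V_b$ of dimension at least 3 contribute zero to it.
\end{proof}

To obtain uniformity we work, as in~\cite{tao}, over an ultraproduct $\K$ of fields $\F_{2^{m_\nu}}$ with $m_\nu\to\infty$. It is a perfect field with absolute Galois group $\widehat{\mathbb{Z}}$. We keep the letters $m,n,q$ for the corresponding infinite integers. \emph{Finite} always has its ordinary meaning, and $o(1)$ denotes an infinitesimal. All Boolean functions and matrices over $\K$ are \emph{internal}, that is, ultraproducts of such objects over the finite fields. \emph{Polynomials} have finite degree and finitely many variables, unless they are called internal. \emph{Definable} refers to the language of rings with parameters in $\K$. With $\wp(u)=u^2+u$, we have $tr(x)=0$ if and only if $x\in\wp(\K)$. So every linear form $\langle\lambda,\cdot\rangle$ is definable.

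The \emph{density} of a subset is the standard part of its proportion. A Boolean function is \emph{almost balanced} if its zero set has density $1/2$. A \emph{variety} is a geometrically integral affine $\K$-variety. A rational function $g$ on a variety $X$ is \emph{trivial} if $g\in\wp(\K(X))+\K$.

\begin{proposition}[\cite{LW,CDM}]\label{prop:LW}
\leavevmode
\begin{enumerate}[(i)]
\item An algebraic set of dimension $e$ has $O(q^e)$ points over $\K$. A variety of dimension $e$ has $(1+o(1))q^e$.
\item If $g\in\K(X)$ is not trivial, then $tr(g)$ is almost balanced on $X(\K)$.
\item Every definable subset of $\K^s$ is a finite union of sets $w(X(\K))$, with $X$ a variety and $w\colon X\to\A^s$ a morphism. If it is Zariski dense, it has positive density.
\item In a definable family of subsets of $\K^s$, the density takes finitely many values.
\end{enumerate}
\end{proposition}

Here (i) is the Lang--Weil theorem, and (ii) is (i) for the cover $\wp(u)=g$. Item (iv) is part of the main theorem of Chatzidakis, van den Dries and Macintyre. They also show that a definable set is a projection of the $\K$-points of an algebraic set. Taking the components of the Zariski closure of these points, and using (i), gives (iii).

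\section{The Case of Wild Forms}\label{sec:wild}
In this section, $X$ is any variety of positive dimension and $K=\K(X)$. Let $\Lambda$ be the ring of additive polynomials over $\K$ under composition. As $\K$ is perfect, $\Lambda$ has a division algorithm on both sides~\cite{ore}, so finitely generated torsion-free $\Lambda$-modules are free. The $\Lambda$-module $K/\K$ is torsion-free. We call a tuple $z=(z_1,\dots,z_s)$ in $K$ \emph{saturated} if it is $\Lambda$-independent in $K/\K$ and the quotient of $K/\K$ by its span is torsion-free.

\begin{lemma}\label{lem:sat}
\leavevmode
\begin{enumerate}[(i)]
\item Let $w$ be a tuple in $K$ whose span $M\subseteq K/\K$ has rank $s$. There is a saturated tuple $z$ of length $s$ with $w=A(z)+w_0$, where $A$ is a matrix over $\Lambda$ and $w_0$ is constant, such that each $z_\alpha$ satisfies $P(z_\alpha)\in M$ for some non-zero $P\in\Lambda$.
\item A saturated tuple extends to a saturated tuple whose span contains any given finite set.
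\item Let $z$ be saturated and $c\ge0$. For all large $G$, every relation $v_0+\sum_\alpha\sum_{i<G}v_{\alpha i}z_\alpha^{2^i}=0$ with coefficients in $K^{2^G}$ has $v_{\alpha i}=0$ for all $i\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\overline M$ be the module of all elements which are torsion modulo $M$. It suffices to show that $\overline M$ is finitely generated, for then we take a basis. Suppose that $P(u)=\sum Q_\beta(w_\beta)+\gamma$ with $P\ne0$ and $\gamma\in\K$. Write $Q_\beta=P\circ Q'_\beta+Q''_\beta$ with $\deg Q''_\beta<\deg P$. Then $u'=u+\sum Q'_\beta(w_\beta)$ satisfies $P(u')=\sum Q''_\beta(w_\beta)+\gamma$. On a normal projective model of $X$, the polar divisor of $u'$ is therefore at most the sum of those of the $w_\beta$. So $u'$ lies in a fixed finite-dimensional $\K$-space, and the claim follows since $\Lambda$ is noetherian.

(ii) Form $\overline M$ from the tuple and the finite set together. Its quotient by the span of the tuple is free, so that span is a direct summand.

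(iii) The differentials $dz_\alpha$ are independent over $\K$. Indeed, if $\sum\lambda_\alpha dz_\alpha=0$, then $\sum\lambda_\alpha z_\alpha=u^2$ with $u\in K$. By saturation $u$ lies in the span of $z$, which forces $\lambda=0$. The rank of the $dz_\alpha$ over $K^{2^G}$ is non-decreasing in $G$, so it is constant for $G\ge G_0\geq 1$. The coefficients which express the $dz_\alpha$ in a subfamily that is a basis over $K^{2^{G_0}}$ then lie in $\bigcap_GK^{2^G}=\K$. Hence all $dz_\alpha$ are independent over $K^{2^{G_0}}$. Now let $G\ge G_0+c$. Differentiating the relation gives $v_{\alpha0}=0$. Take a square root and repeat.
\end{proof}

We introduce variables $Z_u$ indexed by $u=(\alpha,i)$, with $1\le\alpha\le s$ and $0\le i<m$. The variable $Z_{\alpha,i}$ stands for $z_\alpha^{2^i}$, and $i$ is the \emph{position} of $u$. A set $S$ of indices is \emph{$G$-separated} if the positions of its elements lie in $[2G,m-2G]$ and differ pairwise by at least $G$. We write $Z_S=\prod_{u\in S}Z_u$.

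The next lemma takes the place of the coefficient comparisons in~\cite{BC}. Its proof combines a special case of Anderson's trace formula~\cite{anderson} with linear disjointness from $K^{2^G}$, which is familiar from the Stepanov--Bombieri method~\cite{bombieri}.

\begin{lemma}\label{lem:sep}
Let $z$ be a saturated tuple of regular functions on $X$, and let $e$ be finite. There is a finite $G$ with the following property. If $\Phi$ is an internal polynomial over $\K$ of degree at most $e$ in the $Z_u$, and $\Phi((z_\alpha^{2^i})_{\alpha,i})$ vanishes on $X(\K)$, then the coefficient of $Z_S$ in $\Phi$ is zero for every $G$-separated set $S$ of size $e$.
\end{lemma}
\begin{proof}
\leavevmode
\paragraph{High level idea.} To a function $\phi$ we attach an operator which has trace zero if $\phi$ vanishes at all rational points. It is a product of $m$ steps, one for each position. We multiply $\Phi$ by $e$ test functions placed at distant positions. Each of them kills the product unless a factor of the monomial under consideration lies next to it. A monomial has at most $e$ factors, so only $Z_S$ survives.

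\paragraph{A Frobenius splitting.} Shrinking $X$, we may assume that it is \'etale over a torus with coordinates $t=(t_1,\dots,t_{\dim X})$. Its coordinate ring is then $R=\bigoplus_\epsilon t^\epsilon R^2$, where $\epsilon$ runs over vectors of zeros and ones, and likewise for $K$. Define $\kappa(\sum t^\epsilon u_\epsilon^2)=u_0$. This map is additive, with $\kappa(1)=1$ and $\kappa(u^2v)=u\kappa(v)$.

Fix generators $y=(y_l)$ of $R$ which include the $z_\alpha$. Let $R_j$ be the span of the monomials in $y$ of degree at most $j$. Choose an integer $c_0$ such that $\kappa(y^\epsilon)\in R_{c_0}$ for all square-free monomials $y^\epsilon$. Then $\kappa(R_j)\subseteq R_{j/2+c_0}$, and hence
\begin{equation}\label{eq:contract}
\kappa^p(R_j)\subseteq R_{j/2^p+2c_0}\qquad(p\ge1).
\end{equation}
Put $e_0=2(e+2+2c_0)$ and $E=R_{e_0}$.

\paragraph{The test functions.} We claim that there are $c<G$ and $\eta_0,\eta_1,\dots,\eta_s\in R_{2^G}$ such that, for $1\le\alpha,\beta\le s$ and $0\le i<G$,
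\begin{gather}
\kappa^G(\eta_0E)\subseteq\K,\qquad\kappa^G(\eta_0)=1,\label{eq:proj}\\
\kappa^G(\eta_\alpha E)=0,\qquad\kappa^G(\eta_\alpha z_\beta^{2^i})=\begin{cases}1&\text{if }(\beta,i)=(\alpha,c),\\0&\text{otherwise.}\end{cases}\label{eq:test}
\end{gather}
By Lemma~\ref{lem:sat}(ii), there are a saturated extension $\tilde z$ of $z$ and a number $c$ such that $E$ lies in the $\K$-span of $1$ and the $\tilde z_\beta^{2^i}$ with $i<c$. By Lemma~\ref{lem:sat}(iii), for some $G_1>c$ there are $K^{2^{G_1}}$-linear maps $\lambda_0,\dots,\lambda_s\colon K\to K^{2^{G_1}}$ as follows. The map $\lambda_0$ fixes $1$ and kills the $\tilde z_\beta^{2^i}$ with $i<c$. For $\alpha\ge1$, the map $\lambda_\alpha$ sends $z_\alpha^{2^c}$ to $1$, and it kills $1$ and all other $\tilde z_\beta^{2^i}$. (For $i\ge G_1$, this follows from $\lambda_\alpha(1)=0$.)

The $K^{2^{G_1}}$-dual of $K$ has dimension one over $K$. So $\lambda_\alpha(u)=\kappa^{G_1}(\xi_\alpha u)^{2^{G_1}}$ for some $\xi_\alpha\in K$. Every non-zero element of $R$ divides a non-zero polynomial in $t$. Hence there is a Laurent polynomial $v$ in $t$ with constant term $1$ such that all $v\xi_\alpha$ lie in $R$. Put $\eta_\alpha=v^{2^{G_1}}\xi_\alpha$. Whenever $\lambda_\alpha(u)\in\K$, we have $\kappa^G(\eta_\alpha u)=\lambda_\alpha(u)^{2^{-G}}\kappa^{G-G_1}(v)$. Since $\kappa^j(v)=1$ for large $j$, the claim holds for all large $G$.

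\paragraph{Passing to a finite field.} Write $R=\K[y]/I$. The map $\kappa$ is determined by polynomials representing the finitely many $\kappa(y^\epsilon)$. To say that it is well defined is to say that it sends $y^\epsilon g$ into $I$ for each of finitely many generators $g$ of $I$. These conditions, together with $\kappa(1)=1$, (\ref{eq:proj}) and (\ref{eq:test}), amount to finitely many polynomial identities. By {\L}o\'s's theorem they hold over almost all factors $\F_q$ of $\K$, and (\ref{eq:contract}) follows there as before. For the rest of the proof we work over such a factor and keep the notation.

\paragraph{The trace.} For $\phi\in R$, the operator $C_\phi(u)=\kappa^m(\phi u)$ is $\F_q$-linear. By (\ref{eq:contract}) it maps $R_{j+1}$ into $R_j$ for all large $j$. So its trace on $R_j$ does not depend on $j$ when $j$ is large. We call it $\Tr(\phi)$; it is $\F_q$-linear in $\phi$. The operators $C_{y_l^qg}=y_l\circ C_g$ and $C_{y_lg}=C_g\circ y_l$ have the same trace. A function which vanishes on $X(\F_q)$ has the form $\sum_l(y_l^q-y_l)g_l$, and so it has trace zero.

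Let $S=\{(\alpha_l,i_l):1\le l\le e\}$ be $G$-separated, and put
\[p_l=i_l-c,\qquad\eta=\eta_0\prod_{l=1}^e\eta_{\alpha_l}^{2^{p_l}}.\]
The \emph{windows} $[0,G)$ and $[p_l,p_l+G)$ are disjoint subsets of $[0,m)$. Let $\mu$ be a product of at most $e$ factors $z_\beta^{2^i}$ with $i<m$. Grouping the factors by position, write $\eta\mu=\prod_{i<m}\phi_i^{2^i}$. For $u\in R$, put
\[u_p=\kappa^p\Big(u\prod_{i<p}\phi_i^{2^i}\Big),\quad\text{so that}\quad u_{p+1}=\kappa(\phi_pu_p)\quad\text{and}\quad u_m=C_{\eta\mu}(u).\]
If $p\in\{p_1,\dots,p_e,m\}$, the product over $i<p$ lies in $R_{(e+2)2^p}$. By (\ref{eq:contract}), $u\in R_j$ then implies $u_p\in R_{(j+e_0)/2}$. Thus $\Tr(\eta\mu)$ can be computed on $E$, and $u_{p_l}\in E$ for all $u\in E$.

If a window $[p_l,p_l+G)$ contains no factor of $\mu$, then $u_{p_l+G}=\kappa^G(\eta_{\alpha_l}u_{p_l})=0$ for all $u\in E$, so $\Tr(\eta\mu)=0$. Otherwise each of these $e$ windows contains exactly one factor, and there are no others. Then (\ref{eq:proj}) and (\ref{eq:test}) show that $C_{\eta\mu}(E)\subseteq\F_q$, so that $\Tr(\eta\mu)=C_{\eta\mu}(1)$. They also show that this value is $1$ if $\mu$ comes from $Z_S$, and $0$ otherwise. Hence the coefficient of $Z_S$ in $\Phi$ is the trace of $\eta\,\Phi((z_\alpha^{2^i}))$, which is zero.
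\end{proof}

\begin{definition}
A function $f\colon\K^s\to\F_2$ of algebraic degree at most 2 is \emph{tame} if $f=tr(g)+\sum_l\ell_l\ell'_l$, where $g$ is a polynomial over $\K$ and the $\ell_l,\ell'_l$ are finitely many linear forms. Otherwise it is \emph{wild}.
\end{definition}

Every such $f$, tame or wild, is given by a unique internal multilinear polynomial in the $Z_u$. The coefficients $\omega(u,v)$ of the $Z_uZ_v$ form an alternating matrix, the \emph{matrix of $f$}. We now read positions modulo $m$. Let $\sigma$ be the operation on vectors and matrices which squares all entries and raises all positions by one. As $f^2=f$, the matrix $\omega$ is $\sigma$-invariant, and so is the coefficient vector of a linear form. An invariant vector or matrix with finitely many non-zero entries is zero.

A matrix is \emph{banded} if its entries vanish when the cyclic distance of the two positions exceeds some finite bound. It is \emph{almost banded} if it is the sum of a banded alternating matrix and an alternating matrix of finite rank. We shall use the following twice.

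\medskip\noindent{\bf Observation 1}: A non-zero $\K$-subspace of $\K^r$ which is stable under coordinatewise squaring contains a non-zero vector of $\F_2^r$. Indeed, a vector of minimal support with one coordinate equal to 1 is its own square.

\begin{lemma}\label{lem:band}
If a non-trivial $\K$-linear combination of the matrices of $f_1,\dots,f_r$ is almost banded, then a non-trivial $\F_2$-linear combination of $f_1,\dots,f_r$ is tame.
\end{lemma}
\begin{proof}
The almost banded matrices form a $\sigma$-stable $\K$-space. By Observation 1, some non-trivial $\F_2$-combination $f$ has matrix $\omega=M+M'$, with $M$ banded and alternating, and $M'$ of finite rank $\rho$. Each row and column of the band has at most $\delta$ places, with $\delta$ finite. For every $j<m$, the matrix $\sigma^jM+M=\sigma^jM'+M'$ lies in this band and has rank at most $2\rho$. So it has at most $2\rho\delta$ non-zero columns, and at most $C=2\rho\delta^2$ non-zero entries.

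Consider one of the finitely many diagonals of the band, and the sequence
\[i\mapsto M((\alpha,i),(\beta,i+l))^{2^{-i}}\qquad(i\in\mathbb{Z}/m).\]
It agrees with each of its shifts in at least $m-C$ places. By averaging over the shifts, it takes one value at least $m-C$ times. Changing finitely many entries of $M$, we thus obtain an invariant banded matrix $M_0$. Its diagonal and $M_0+M_0^{\top}$ are invariant and have finite support, so $M_0$ is alternating. Hence $M_0$ is the matrix of $tr(g)$, where $g$ is a finite $\K$-linear combination of monomials $z_\alpha z_\beta^{2^l}$ with $l$ finite.

The matrix $\omega+M_0$ of $f+tr(g)$ has finite rank. It is the Gram matrix of the polar form of this function after extension of scalars. By Dickson's normal form, $f+tr(g)$ is an affine function plus finitely many products of linear forms. An affine function is the trace of a polynomial of degree at most one, so $f$ is tame.
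\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:wild}
Let $z=(z_1,\dots,z_s)$ be a saturated tuple of regular functions on a variety $X$. Let $\ell_1,\dots,\ell_p$ be independent linear forms on $\K^s$, and suppose that all non-trivial $\F_2$-combinations of $f_1,\dots,f_r\colon\K^s\to\F_2$ are wild. Then $(\ell_1,\dots,\ell_p,f_1,\dots,f_r)\circ z$ maps $X(\K)$ onto $\F_2^{p+r}$.
\end{proposition}
\begin{proof}
Suppose that a value is missed. For suitable constants in $\F_2$, the product
\[\Phi=\prod_l(\ell_l+\gamma_l)\prod_j(f_j+\gamma'_j)\]
then vanishes on $z(X(\K))$. We view it as a formal product of polynomials in the $Z_u$, of degree $e=p+2r$. Let $G$ be given by Lemma~\ref{lem:sep}. We show by induction that each initial subproduct has a non-zero coefficient at some $Z_S$, where $S$ is $G$-separated and $|S|$ is the degree of the subproduct. For the whole product this contradicts the lemma. We start with $S=\emptyset$.

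\paragraph{Case of a linear factor $\ell_l$.} Let $\lambda_{l'}$ be the coefficient vector of $\ell_{l'}$. For all but finitely many $u$, the set $S\cup\{u\}$ is $G$-separated. The coefficient of $Z_SZ_u$ in the new subproduct is $\sum_{l'\le l}c_{l'}\lambda_{l'}(u)$, where the $c_{l'}$ do not depend on $u$, and $c_l\neq0$ by induction. If it always vanishes, then $\sum c_{l'}\lambda_{l'}$ has finite support. By Observation 1, so does a non-trivial $\F_2$-combination. That combination is invariant, hence zero, which contradicts independence.

\paragraph{Case of a quadratic factor $f_j$.} Let $\omega_{j'}$ be the matrix of $f_{j'}$. If $S\cup\{u,v\}$ is $G$-separated and has size $|S|+2$, the coefficient of $Z_SZ_uZ_v$ in the new subproduct is
\[\sum_{j'\le j}c_{j'}\omega_{j'}(u,v)+\rho(u,v),\qquad c_j\neq0.\]
Here $\rho$ collects the terms in which $Z_u$ and $Z_v$ come from different factors. It is a finite sum of matrices of the form $\xi(u)\xi'(v)+\xi(v)\xi'(u)$. If the coefficient always vanishes, then $\sum c_{j'}\omega_{j'}+\rho$ is supported on a band and on finitely many rows and columns. So $\sum c_{j'}\omega_{j'}$ is almost banded, which Lemma~\ref{lem:band} excludes.
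\end{proof}

\section{The Case of Tame Forms}\label{sec:tame}
Let $F\colon V\to V$, with $V=\K^k$, be an ultraproduct of APN functions of type $(k,d)$. It is a polynomial map over $\K$. Let $\Gamma=\{(a,\pi(a)):a\ne0\}$.

Using $tr(ux^{2^i})=tr(u^{2^{d-i}}x^{2^d})$, we can write $\langle b,B(a,x)\rangle=tr(\sum_{j=1}^k\Theta_j(a,b)x_j^{2^d})$, where the $\Theta_j$ are polynomials which are additive in $a$ and in $b$. The $\K$-points of $\{\Theta=0\}$ are those of $\Gamma$ and those with $a=0$ or $b=0$. In particular $\Gamma$ is definable. The components of the Zariski closure of $\Gamma$ are varieties, and $|\Gamma|=q^k-1$. By Proposition~\ref{prop:LW}(i), the set $\{\Theta=0\}$ therefore contains exactly one $k$-dimensional variety $Y$ other than $\{a=0\}$ and $\{b=0\}$, and the sets $Y(\K)$ and $\Gamma$ differ in $O(q^{k-1})$ points. It follows that $Y$ projects dominantly to the $a$-coordinates.

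We need to control the exceptional points, because the arguments below use parity. Call $w\in V\times V$ a \emph{limit point} if there is a valuation ring of $\K(Y)$ which contains $\K[Y]$ and has residue field $\K$, and in which the coordinates reduce to $w$.

\medskip\noindent{\bf Observation 2}: If $g=\wp(u)+\gamma$, with $\gamma\in\K$, lies in a valuation ring over $\K$ with residue field $\K$, then so does $u$. Hence the residue of $g$ has trace $tr(\gamma)$. Moreover, every smooth $\K$-point of a variety is the centre of such a valuation ring. So all but $O(q^{k-1})$ points of $\Gamma$ are limit points.

\begin{lemma}\label{lem:limit}
\leavevmode
\begin{enumerate}[(i)]
\item If $a\neq0$, then $(a,0)$ or $(a,\pi(a))$ is a limit point.
\item If $b\ne0$ and $V_b$ is finite and non-zero, then $(a,b)$ is a limit point for some $a\in V_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (ii). The proof of (i) is the same, with the two sets of variables exchanged and with $\{0,\pi(a)\}$ in place of $V_b$.

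The algebraic group $\mathcal{G}=\{x:\Theta(x,b)=0\}$ has finitely many $\K$-points. Proposition~\ref{prop:LW}(i), applied to its reduced identity component, shows that $\mathcal{G}$ is finite. Let $\Omega=\overline{\K}((t^{\mathbb{R}}))$ be the field of Hahn series, which is algebraically closed~\cite{maclane}, and let $\mathcal{O}$ be its valuation ring. Choose positive reals $\theta_1,\dots,\theta_k$ which are independent over $\mathbb{Q}$, and put $\tilde b=b+(t^{\theta_1},\dots,t^{\theta_k})$. This is a generic point of $\A^k$. By semicontinuity of the fibre dimension along the zero section, the group $\{x\in\Omega^k:\Theta(x,\tilde b)=0\}$ is finite. Let $\mathcal{R}$ be its intersection with $\mathcal{O}^k$.

The reduction map $\mathcal{R}\to\mathcal{G}(\overline{\K})$ is onto. Indeed, let $x_0\in\mathcal{G}(\overline{\K})$. Over $\overline{\K}$, let $S_1$ be the completed local ring of $\{\Theta=0\}$ at $(x_0,b)$, and let $S_0$ be that of $\A^k$ at $b$. The ring $S_1$ is finite over $S_0$. It has dimension at least $k$, since there are $k$ equations in $2k$ variables. So $S_0\subseteq S_1$, and the local homomorphism $S_0\to\mathcal{O}$ given by $\tilde b$ extends, by integrality, to a local homomorphism $S_1\to\mathcal{O}$. This lifts $x_0$.

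Let $\varphi$ be a topological generator of $\mathrm{Gal}(\overline{\K}/\K)$, acting on the coefficients of Hahn series. As $V_b\ne0$, the map $\varphi-1$ is not invertible on the finite $\F_2$-space $\mathcal{G}(\overline{\K})$. So it is not invertible on $\mathcal{R}$, and some non-zero $\tilde a\in\mathcal{R}$ has its coordinates in $\K((t^{\mathbb{R}}))$. Since $\K$ is algebraically closed in this field, $(\tilde a,\tilde b)$ is a generic point of a $k$-dimensional variety inside $\{\Theta=0\}$. That variety must be $Y$. The reduction of $(\tilde a,\tilde b)$ is the required limit point.
\end{proof}

Call $\phi\colon V\times V\to\F_2$ \emph{admissible} if $\phi(a,b)=L(a,b)+\ell(a)+\ell'(b)$, with $L$ bilinear and $\ell,\ell'$ linear.

\begin{lemma}\label{lem:const}
If an admissible function $\phi$ takes the same value $\gamma$ at all limit points, then $\gamma=0$. If moreover $L=0$, then $\phi=0$.
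\end{lemma}
\begin{proof}
We distinguish the parity of $n$.

\paragraph{Case $n$ odd.} Suppose that $\gamma=1$. If $b\neq0$ and $\ell'(b)=0$, then $(0,b)$ is not a limit point, so $(\pi^{-1}(b),b)$ is one by Lemma~\ref{lem:limit}(ii). Thus $b\mapsto\phi(\pi^{-1}(b),b)$ has odd weight on $\ker\ell'$. This is impossible, as its degree is at most $(n+1)/2<n-1$ by Lemma~\ref{lem:ortho}(i). So $\gamma=0$.

Now let $L=0$ and $a\ne0$. By Lemma~\ref{lem:limit}, either $(a,\pi(a))$ is a limit point, or both $(a,0)$ and $(0,\pi(a))$ are. In both cases $\ell'(\pi(a))=\ell(a)$. Lemma~\ref{lem:ortho}(iii) gives $\ell'=0$, and then $\ell=0$.

\paragraph{Case $n$ even.} Each $V_b$ has even dimension, so it has a spread of planes. This partitions $\Gamma$ into triples $\{(a,b),(a',b),(a+a',b)\}$, and $\phi$ sums to $\ell'(b)$ on such a triple. All but $O(q^{k-1})$ of the triples consist of smooth points of $Y$. So $\ell'(b)=\gamma$ on a subset of $Y(\K)$ of density one. By Proposition~\ref{prop:LW}(ii) and Observation 2, we have $\ell'(b)=\gamma$ at all limit points.

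If $\gamma=1$, Lemma~\ref{lem:limit}(i) gives $\ell'(\pi(a))=1$ for all $a\ne0$, against Lemma~\ref{lem:ortho}(ii). So $\gamma=0$. By Lemma~\ref{lem:limit}(ii), $\ell'$ vanishes at all $b$ with $\dim V_b=2$, so $\ell'=0$ by Lemma~\ref{lem:ortho}(iii). If $L=0$, then $\ell$ vanishes on a subset of $V$ of density one, so $\ell=0$.
\end{proof}

\begin{lemma}\label{lem:coord}
Every non-zero linear form on $V\times V$ is almost balanced on $\Gamma$. The coordinates $w=(a,b)$ on $Y$ can be written as $w=A(z)$, where $z$ is a saturated tuple of length $2k$ which is integral over $\K[Y]$, and $A$ is a matrix over $\Lambda$ which permutes $\K^{2k}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:const} and Observation 2, the function $\lambda\cdot w=\sum\lambda_jw_j$ is not trivial on $Y$ for any $\lambda\ne0$. Proposition~\ref{prop:LW}(ii) gives the first claim.

Write $w=A(z)+w_0$ as in Lemma~\ref{lem:sat}(i). Then $z$ is integral over $\K[Y]$ and has length $s\le2k$. Suppose that $A(\K^s)\neq\K^{2k}$, so that $\langle\lambda,A(\cdot)\rangle=0$ for some $\lambda\neq0$. The polynomial $\lambda\cdot A(x)$ has the form $\lambda'\cdot x+\wp(g(x))$, and taking traces shows $\lambda'=0$. Then $\lambda\cdot w$ is trivial, a contradiction. So $A$ is onto. By counting, $s=2k$ and $A$ is bijective. A translation of $z$ removes $w_0$.
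\end{proof}

\begin{proposition}\label{prop:zero}
Given finitely many linear and bilinear forms on $V\times V$, the set of $a\ne 0$ such that all of them vanish at $(a,\pi(a))$ is Zariski dense in $\A^k$.
\end{proposition}
\begin{proof}
Let $z$ and $A$ be as in Lemma~\ref{lem:coord}. In the span of the given bilinear forms, those $f$ for which $f\circ A$ is tame form a subspace. Let $f_1,\dots,f_r$ be a basis of a complement.

Consider an $f$ in the tame subspace. Then $f=\phi+\rho$, where $\phi=tr(g)\circ A^{-1}$ for a polynomial $g$, and $\rho$ is a finite sum of products of two linear forms. We claim that $\phi$ is admissible. The function $\phi(a,0)=\rho(a,0)$ depends on finitely many linear forms. So $\phi(a,0)+\ell(a)$ is not almost balanced for some linear form $\ell$. The algebraic group $A^{-1}(\A^k\times\{0\})$ has dimension at least $k$ and exactly $q^k$ points over $\K$. By Proposition~\ref{prop:LW}(i), these all lie in its reduced identity component, which is a smooth variety. Proposition~\ref{prop:LW}(ii) and Observation 2 on this variety show that $\phi(a,0)+\ell(a)$ is constant. In the same way, $\phi(0,b)$ is affine. As $\phi=f+\rho$ is quadratic and vanishes at the origin, the claim follows.

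Let $\phi_1,\dots,\phi_p$ list these functions $\phi$, the linear forms occurring in the sums $\rho$, and the given linear forms. It suffices to find common zeros of the $\phi_l$ and the $f_j$. Each $\phi_l$ is admissible and equals $tr(g_l)\circ A^{-1}$ for a polynomial $g_l$. By Lemma~\ref{lem:sat}(ii), there is a saturated extension $\tilde z$ of $z$ such that, in $\K(Y)$,
\[g_l(z)=\lambda_l\cdot\tilde z+\gamma_l+\wp(u_l)\]
with constant $\lambda_l$ and $\gamma_l$. The linear system $\langle\lambda_l,\cdot\rangle=tr(\gamma_l)$ is consistent. Otherwise, some sum of the $g_l(z)$ would equal $\wp(u)+\gamma$ with $tr(\gamma)=1$. At a limit point $w$, the tuple $z$ is integral and reduces to $A^{-1}(w)$. By Observation 2, the corresponding sum of the $\phi_l$ would be 1 at all limit points, against Lemma~\ref{lem:const}.

Let $X$ be any dense affine open subset of $Y$ on which $\tilde z$ and the $u_l$ are regular and $a,b\neq0$. The non-trivial combinations of the $f_j\circ A$ remain wild as functions of the longer tuple, since the new variables can be set to zero. Apply Proposition~\ref{prop:wild} to them and to a maximal independent set of the forms $\langle\lambda_l,\cdot\rangle$. We obtain a common zero in $X(\K)\subseteq\Gamma$. Since $X$ is arbitrary and $Y$ dominates $\A^k$, the proposition follows.
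\end{proof}

We now have everything needed for the three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Suppose that the theorem fails for arbitrarily large $m$. Taking an ultraproduct of counterexamples, we get a counterexample over $\K$. So it suffices to prove the statement over $\K$, with $h\geq 2$. The definable forms in the span of the given bilinear forms are a subspace. We rename a basis of a complement as $f_1,\dots,f_r$.

\paragraph{The definable forms.} Let $\mathcal{A}$ be the set of $a\ne0$ such that these definable forms and the given linear forms vanish at $(a,\pi(a))$. It is definable. We pass to a subspace on which it is Fourier uniform; this is a simple case of the regularity lemma in~\cite{PS}. By Proposition~\ref{prop:LW}(iv), the standard parts of the normalized Fourier coefficients of $\mathcal{A}$ take finitely many values. By Parseval's identity, only finitely many characters have a non-zero one. Let $H$ be their common kernel. Then all non-trivial Fourier coefficients of $\mathcal{A}\cap H$ in $H$ are $o(1)$. By Propositions~\ref{prop:zero} and~\ref{prop:LW}(iii), the set $\mathcal{A}\cap H$ has density $\delta>0$ in $H$.

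For real functions $\psi,u,v$ on an $\F_2$-space with $|u|,|v|\le1$, we have the mixing inequality
\begin{equation}\label{eq:mix}
\big|\mathbb{E}_{x,y}\,\psi(x+y)u(x)v(y)\big|\le\max|\widehat\psi|.
\end{equation}
Apply it to $\psi=1_{\mathcal{A}}-\delta$ on $H$, once for each pair $i<i'$. It shows that the tuples $(a_1,\dots,a_h)\in H^h$ with all $a_i+a_{i'}\in\mathcal{A}$ have density $\delta^{\binom h2}>0$ in $H^h$.

\paragraph{The remaining forms.} Let $s=kh+k\binom h2$. Let $\mathcal{W}\subseteq\K^s$ consist of all tuples $((a_i)_i,(b_{ii'})_{i<i'})$ with $b_{ii'}=\pi(a_i+a_{i'})$. Every non-zero linear form on $\K^s$ is almost balanced on $\mathcal{W}$. This is clear if it involves no $b_{ii'}$. If it involves $b_{ii'}$, fix all $a_j$ except $a_i$ and $a_{i'}$, and use (\ref{eq:mix}) with Lemma~\ref{lem:coord}. Hence only finitely many linear forms can be constant on a subset of $\mathcal{W}$ of positive density.

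The subset $\mathcal{D}\subseteq\mathcal{W}$ on which all $a_i+a_{i'}$ lie in $\mathcal{A}$ is definable and has positive density. By Proposition~\ref{prop:LW}(iii), there are a variety $X$ and a morphism $w\colon X\to\A^s$ such that $w(X(\K))\subseteq\mathcal{D}$ has positive density in $\mathcal{W}$. The coordinates of $w$ are $\Lambda$-independent modulo constants, since a relation $\sum P_\alpha(w_\alpha)\in\K$ would make infinitely many linear forms constant on $w(X(\K))$. Lemma~\ref{lem:sat}(i) gives $w=A(z)+w_0$ with $z$ saturated of length $s$. Its last assertion shows that $A$ has finite kernel. So $A(\K^s)$ has finite index in $\K^s$. We shrink $X$ so that $z$ is regular.

Let $\Psi$ be a non-trivial $\F_2$-combination of the functions $f_j(a_i+a_{i'},b_{ii'})$ on $\K^s$. Suppose that $\Psi(A(\cdot)+w_0)$ is tame. Then it is definable, so $\Psi$ is definable on a coset of $A(\K^s)$. Translates of $\Psi$ differ from $\Psi$ by affine functions, so $\Psi$ is definable on $\K^s$. Setting all variables except one pair $(a_i,b_{ii'})$ to zero gives a definable non-trivial combination of $f_1,\dots,f_r$, a contradiction.

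Hence all these functions are wild. By Proposition~\ref{prop:wild}, the $f_j(a_i+a_{i'},b_{ii'})$ have a common zero in $w(X(\K))\subseteq\mathcal{D}$. Its entries $a_1,\dots,a_h$ are distinct, since $0\notin\mathcal{A}$, and they have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $h\ge\varepsilon^{-2}$ and a non-zero $c\in\F_2^N$. Let $H,U,\iota,\jmath$ be as in Definition~\ref{def:mod}. Replacing $U$ by a hyperplane if necessary, we may assume that $c\notin\jmath(U)$. The subspace $\iota(H)$ has at most $4^r$ cosets. For a representative $v$ of each, let $L_v(x,b)$ be the linear part in $x$ of (\ref{eq:mod}). It is bilinear on $H\times U$, and we extend it bilinearly to $V\times V$.

Apply Theorem~\ref{thm:clique} to the $L_v$ and to at most $2r+1$ linear forms defining $H\times U$. For $m$ large in terms of $k,d,r,h$, we obtain $a_1,\dots,a_h$. After a translation $a_1=0$, so that all $a_i$ lie in $H$. Let $a=a_i+a_{i'}$ with $i\ne i'$, and let $b=\pi(a)\in U$. For every representative $v$ and every $x\in H$,
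\[\jmath(b)\cdot D_{\iota(a)}T(v+\iota(x))=\langle b,D_aF(x)\rangle+L_v(a,b)=\langle b,F(a)\rangle.\]
So $D_{\iota(a)}T$ takes its values in an affine hyperplane with normal vector $\jmath(b)\neq0$. As $T$ is APN, it maps 2-to-1 onto this hyperplane. Since $c\notin\{0,\jmath(b)\}$, the function $c\cdot D_{\iota(a)}T$ is balanced.

The $h$ functions $y\mapsto(-1)^{c\cdot T(y+\iota(a_i))}$ are therefore pairwise orthogonal. Each has inner product $\pm W$ with $y\mapsto(-1)^{u\cdot y}$, where $W=\sum_y(-1)^{c\cdot T(y)+u\cdot y}$. Bessel's inequality gives $hW^2\le2^{2N}$, that is, $|W|\le\varepsilon2^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
A 0-extension $T$ of $F+\sum\mu_jc_j$ is an $r$-modification of $F$. To see this, take $H=V$ and $U=\{b:\langle b,c_j\rangle=0\text{ for all }j\}$, with the natural inclusions into $V\times\F_2$. Its linearity is $2^{N-1}$, where $N=n+1$. This contradicts Theorem~\ref{thm:main} with $\varepsilon=1/4$.
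\end{proof}

\section{Concluding Remarks}
We have shown that APN functions of linearity at least $\varepsilon2^N$ in large dimension cannot be obtained by boundedly many switchings, trims and quadratic extensions from quadratic APN functions of a fixed type. This includes families which have not yet been found, and no ortho-derivative has to be computed.

Bilinearity is essential in Theorem~\ref{thm:clique}. For the cube function in odd dimension, $tr(ba^3)$ is quadratic in $a$ and linear in $b$, and it equals 1 on all of $\Gamma$. Proposition~\ref{prop:wild}, on the other hand, does not involve the APN property, and it may be useful for other questions in which an unknown linearized polynomial meets a fixed variety.

Three questions remain open. Can $m_0$ be made explicit, and independent of $d$? Does Theorem~\ref{thm:main} hold when $T$ is APN but the polynomial map $F$ is not? Finally, is there any quadratic APN function of linearity $2^{N-1}$ with $N>8$?

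\end{document}
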